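\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{plain}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ms}{M^{\ast}}
\newcommand{\bPhi}{\overline{\Phi}}
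\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{On the low-$\ms$ estimate for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a log-concave function of given mean width must decay on a random subspace. On most subspaces of codimension $k$ the function is dominated, up to a factor $e^{3|x|}$, by a radial function on $\R^{k+1}$ whose Gaussian width is no larger. It follows that the constant in Rotem's functional low-$\ms$ estimate, which was exponential in $\frac{1}{1-\lambda}$, can be taken linear in $\frac{1}{1-\lambda}$, and this is optimal. Our bounds hold on the entire subspace and in every dimension. The main tool is a tail version of Gordon's escape theorem, which we prove with the best possible constant.
\end{abstract}
\maketitle

\section{Introduction and definitions}

The low-$\ms$ estimate says that a convex body of small mean width has sections of large dimension and small diameter. For sections of dimension $\lambda n$ in $\R^{n}$, V. Milman \cite{Mil} bounded the ratio of the two quantities by $C^{\frac{1}{1-\lambda}}$. A. Pajor and N. Tomczak-Jaegermann \cite{PT} found the correct order $(1-\lambda)^{-1/2}$, and Y. Gordon \cite{Gor88} found the asymptotically correct constant. For recent work on random sections of bodies see \cite{GLTV,Mou}. The goal of this paper is to find the optimal form of the estimate for log-concave functions.

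By a \emph{log-concave} function we mean $f=e^{-\phi}$, where $\phi:\R^{n}\to(-\infty,\infty]$ is convex, lower semi-continuous and not identically $\infty$. The letters $f$ and $\phi$ are always related in this way. Sums and homotheties of bodies are replaced by
\[
(f_{1}\star f_{2})(x)=\sup_{y}f_{1}(y)f_{2}(x-y),\qquad(a\cdot f)(x)=f(x/a)^{a},
\]
and the Euclidean unit ball $D$ is replaced by $G(x)=e^{-|x|^{2}/2}$. Thus $(a\cdot G)(x)=e^{-|x|^{2}/2a}$. The \emph{support function} of $f$ is
\[
h_{f}(y)=\sup_{x}\left(\ip{x}{y}-\phi(x)\right),
\]
and for a set $T$ we write $h_{T}(y)=\sup_{x\in T}\ip{x}{y}$. Let $\gamma_{n}$ be the standard Gaussian measure.

\begin{defn}
The \emph{Gaussian width} and the \emph{mean width} of $f:\R^{n}\to[0,\infty)$ are
\[
w(f)=\int_{\R^{n}}h_{f}\,d\gamma_{n},\qquad\ms(f)=\frac{2}{n}w(f).
\]
\end{defn}

These formulas make sense even if $f$ is not log-concave, with $w(0)=-\infty$. The definition of $\ms(f)$ is due to L. Rotem \cite{Rot12}, who proved that it agrees with the one B. Klartag and V. Milman \cite{KM} had given through a first variation. That identity has since been extended to the first variation at an arbitrary log-concave function of finite positive integral (see \cite{CF}, and \cite{Rot22} for the general case). In \cite{Rot12} the mean width was used to prove the following functional low-$\ms$ estimate, which to our knowledge has not been improved.

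\begin{thm*}[Rotem]
Fix $0<\epsilon<M$ and let $n$ be large enough. If $f$ is log-concave on $\R^{n}$, $f(0)=1$ and $\ms(f)\le1$, then for each $0<\lambda<1$ there is a subspace $E$ with $\dim E\ge\lambda n$ such that
\[
f(x)\le\left(\left[C\max\left(\tfrac{1}{\epsilon},M\right)\right]^{\frac{1}{1-\lambda}}\cdot G\right)(x)
\]
whenever $x\in E$ and $e^{-\epsilon n}\ge(f\star G)(x)\ge e^{-Mn}$. Here $C$ is a universal constant.
\end{thm*}

Two questions are left open by this theorem. One is the correct dependence on $\lambda$. The other is what happens outside the window of values fixed by $\epsilon$ and $M$. We will answer both.

From now on $1\le k<n$, and a \emph{random subspace} $E\subseteq\R^{n}$ has codimension $k$ and is distributed according to the Haar measure. We write $g$ for a standard Gaussian vector in $\R^{n}$, and $\chi_{m}$ for the length of a standard Gaussian vector in $\R^{m}$. Gordon's escape theorem \cite{Gor88} says that $E$ is unlikely to meet a subset $T$ of the sphere if the expectation of $h_{T}(g)$ is well below $\sqrt{k}$. The support function of a log-concave function is not homogeneous, and we will need to use the entire tail of $h_{T}(g)$. This is done in section \ref{sec:escape}:

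\begin{thm}\label{thm:escape}
For every closed nonempty $T\subseteq S^{n-1}$ and every $t\in\R$,
\[
\PP\left(E\cap T\ne\emptyset\right)\cdot\PP\left(\chi_{k+1}>t\right)\le2\,\PP\left(h_{T}(g)>t\right).
\]
The constant $2$ is best possible for all $k$ and $n$.
\end{thm}

When $T$ is spherically convex this follows from conic integral geometry \cite{ALMT,MT}, but the sets we have to deal with are not convex. The statement is in the spirit of Gromov's waist theorem \cite{Gro}, with no topological assumption on $T$.

Our main result, proved in section \ref{sec:envelope}, compares a random section of $f$ with a radial function in dimension $k+1$.

\begin{defn}
Let $E$ be a subspace of codimension $k$. The \emph{radial envelope} of $f$ on $E$ is the function $f_{E}$ on $\R^{k+1}$ given by
\[
f_{E}(u)=\sup\left\{ f(x):\ x\in E,\ |x|=|u|\right\} .
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $f$ be a log-concave function on $\R^{n}$ and let $\tau\ge1$. With probability at least $1-3e^{-(\tau-1)^{2}/2}$ a random subspace $E$ satisfies
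\[
w\left(e^{-\tau|\cdot|}f_{E}\right)\le w(f).
\]
In particular, this holds with $\tau=3$ for more than half of all subspaces.
\end{thm}

If $f$ is a radial function on a subspace $F$ of dimension $k+1$ and vanishes outside $F$, then $w(f_{E})=w(f)$ for every $E$, because $E$ meets $F$ in at least a line. So every radial profile is extremal, up to the factor $e^{-\tau|\cdot|}$. We will see that this factor cannot be dropped.

Finally, in section \ref{sec:low} we turn to pointwise bounds. For $w,r>0$ let $\Psi_{w}(r)$ be the unique real number with
\[
\EE\left(r\chi_{k+1}-\Psi_{w}(r)\right)_{+}=w.
\]
We have $\Psi_{w}(r)\ge r\,\EE\chi_{k+1}-w$, and $\Psi_{w}(r)\sim r\sqrt{2\log r}$ as $r\to\infty$.

\begin{thm}\label{thm:low}
Let $f$ be a log-concave function on $\R^{n}$ with $w=\frac{n}{2}\ms(f)<\infty$.
\begin{enumerate}
\item For $\tau\ge0$, with probability at least $1-2e^{-\tau^{2}}$,
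\[
f(x)\le\exp\left(w-(\sqrt{k}-\tau)|x|\right)\qquad\text{for all }x\in E.
\]
In particular some $E$ satisfies this with the slope $\sqrt{k}-1$. With the slope $\sqrt{k+1}$ there may be no such $E$.
\item Assume that $f(0)\ge1$ and $w>0$. For $\tau\ge1$, with probability at least $1-3e^{-(\tau-1)^{2}/2}$,
\[
f(x)\le\exp\left(\tau|x|-\Psi_{w}(|x|)\right)\qquad\text{for all }x\in E\setminus\{0\}.
\]
Conversely, for all $w,r>0$ there is a log-concave $f$ with $f(0)\ge1$ and $w(f)=w$, such that every subspace of codimension $k$ contains a point $x$ with $|x|=r$ and $f(x)=\exp(-\Psi_{w}(r))$.
\end{enumerate}
\end{thm}

Thus the optimal rate of decay $\phi(x)/|x|$ is determined at every radius up to an additive universal constant. Part (i) uses a single level set of $h_{f}$, and a version with worse constants could be derived from \cite{Gor88}. Part (ii) and Theorem \ref{thm:main} use the level sets far in the tail, which is why we need Theorem \ref{thm:escape}. In the language of \cite{Rot12} we get:

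\begin{cor}\label{cor:rotem}
Let $n\ge1$, and let $f$ be log-concave on $\R^{n}$ with $f(0)=1$ and $\ms(f)\le1$. For each $0<\lambda<1$ there is a subspace $E$ with $\dim E\ge\lambda n$ such that, for all $0<\epsilon<M$,
\[
f(x)\le\left(\left[\frac{16\pi}{1-\lambda}\max\left(\tfrac{1}{\epsilon},M\right)\right]\cdot G\right)(x)
\]
whenever $x\in E$ and $e^{-\epsilon n}\ge(f\star G)(x)\ge e^{-Mn}$. If $M\ge2\epsilon$, the constant in brackets is optimal up to a universal factor.
\end{cor}

\section{Escape through a mesh\label{sec:escape}}

We begin with the known results that will be used. Let $\xi$ be a standard Gaussian variable, $\Phi$ its distribution function and $\bPhi=1-\Phi$. Note that
\begin{equation}
z\mapsto e^{z^{2}/2}\,\bPhi(z)=\frac{1}{\sqrt{2\pi}}\int_{0}^{\infty}e^{-zu-u^{2}/2}du\quad\text{is decreasing.}\label{eq:mills}
\end{equation}
The Gaussian isoperimetric inequality \cite{Bor,ST} states that $\gamma_{n}(K)\ge\Phi(z)$ implies $\gamma_{n}(K+\sigma D)\ge\Phi(z+\sigma)$ for closed $K$ and $\sigma\ge0$. Ehrhard's inequality \cite{Ehr} states that $\Phi^{-1}\circ\gamma_{n}$ is concave, with respect to Minkowski combinations, on convex sets of positive measure. Pr\'ekopa's theorem \cite{Pre} states that marginals of log-concave functions are log-concave. We also need a special case of Gordon's comparison theorem \cite{Gor85}:

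\begin{thm*}[Gordon]
Let $(X_{ij})$ and $(Y_{ij})$ be finite centered Gaussian arrays. Assume that $\EE X_{ij}X_{lm}\ge\EE Y_{ij}Y_{lm}$ for all indices, with equality if $i=l$. Then for all real $c_{i}$ and $s$,
\[
\PP\Big(\min_{i}\max_{j}(X_{ij}-c_{i})\ge s\Big)\ge\PP\Big(\min_{i}\max_{j}(Y_{ij}-c_{i})\ge s\Big).
\]
\end{thm*}

Let $A$ be a $k\times n$ matrix with independent standard Gaussian entries, so that we may take $E=\ker A$. Let $g'$ be a standard Gaussian vector in $\R^{k}$, and take $A,\xi,g,g'$ independent. The following application of Gordon's theorem is standard (see \cite{Gor88,AL}).

\begin{lem}\label{lem:gordon}
For all $x_{1},\ldots,x_{N}\in\R^{n}$ and $c_{1},\ldots,c_{N}\in\R$,
\[
\EE\exp\max_{i}\left(c_{i}+\xi|x_{i}|-|Ax_{i}|\right)\le\EE\exp\max_{i}\left(c_{i}+\ip{g}{x_{i}}-|g'||x_{i}|\right).
\]
\end{lem}

\begin{proof}
For finitely many $y_{j}\in S^{k-1}$ define $X_{ij}=\ip{Ax_{i}}{y_{j}}+\xi|x_{i}|$ and $Y_{ij}=\ip{g}{x_{i}}+|x_{i}|\ip{g'}{y_{j}}$. Then
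\[
\EE X_{ij}X_{lm}-\EE Y_{ij}Y_{lm}=\left(|x_{i}||x_{l}|-\ip{x_{i}}{x_{l}}\right)\left(1-\ip{y_{j}}{y_{m}}\right)\ge0,
\]
with equality if $i=l$. Hence
\[
\EE\exp\Big(-\min_{i}\max_{j}(X_{ij}-c_{i})\Big)\le\EE\exp\Big(-\min_{i}\max_{j}(Y_{ij}-c_{i})\Big).
\]
Let the $y_{j}$ fill a dense subset of $S^{k-1}$, use dominated convergence, and replace $\xi,g$ by $-\xi,-g$.
\end{proof}

This lemma involves exponential moments, while our assumption will concern a tail probability. Chernoff's bound passes from moments to tails, and we need to go in the opposite direction. We will show that this is possible if the exponent is allowed to depend on the point of $T$. First we need a one dimensional fact.

\begin{lem}\label{lem:jensen}
Let $b:\R\to[0,\infty)$ be log-concave, not necessarily semi-continuous. If $\int s\,b(s)d\gamma_{1}(s)=0$, then $\int b\,d\gamma_{1}\le b(0)$.
\end{lem}

\begin{proof}
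We may assume that $\int b\,d\gamma_{1}=1$. Then $0$ is interior to the interval $\{b>0\}$, so $\log b(s)\le\log b(0)+cs$ for some $c$ and all $s$. Integrating against $b\,d\gamma_{1}$ gives
\[
\log b(0)\ge\int b\log b\,d\gamma_{1}\ge\int(b-1)\,d\gamma_{1}=0.\qedhere
\]
\end{proof}

Now let $T=\{\theta_{1},\ldots,\theta_{N}\}$ consist of distinct unit vectors, and let $\gamma^{(i)}$ be the standard Gaussian measure on $\theta_{i}^{\perp}$. The maximum defining $h_{T}(g)$ is almost surely attained at a single point, so by Fubini's theorem $h_{T}(g)$ has the density
\begin{equation}
\rho(t)=\frac{e^{-t^{2}/2}}{\sqrt{2\pi}}\sum_{i=1}^{N}\gamma^{(i)}\left\{ y\in\theta_{i}^{\perp}:\ h_{T}(y+t\theta_{i})\le t\right\} .\label{eq:density}
\end{equation}
Since $\PP(h_{T}(g)\le0)\le\frac{1}{2}$, there is $t_{0}\ge0$ with $\PP(h_{T}(g)\le t_{0})=\frac{1}{2}$. For $r\in[0,\infty)^{N}$ define
\[
J_{t}(r)=\EE\exp\max_{i}r_{i}\left(\ip{g}{\theta_{i}}-t\right).
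\]

\begin{prop}\label{prop:chernoff}
For almost every $t>t_{0}$ there exists $r\in[0,\infty)^{N}$ such that $J_{t}(r)\le\sqrt{2\pi}\,\rho(t)$.
\end{prop}

\begin{proof}
The function $J_{t}(r)$ is jointly continuous, $J_{t}(0)=1$, and $J_{t}(r)\ge e^{r_{i}^{2}/2-r_{i}t}$ for every $i$. Therefore for $t>0$ the minimum $m(t)=\min_{r}J_{t}(r)\le1$ is attained in $[0,2t]^{N}$, and $m$ is continuous. It is also non-increasing. Taking all $r_{i}$ equal and small we see that $m(t)<1$ for $t>\EE h_{T}(g)$.

Assume first that $m(t)<1$, and let $r$ be a minimizer. Write $\ell_{i}(y)=\ip{y}{\theta_{i}}-t$. All the $r_{i}$ are positive, as otherwise $\max_{i}r_{i}\ell_{i}\ge0$ everywhere and $J_{t}(r)\ge1$. The affine functions $r_{i}\ell_{i}$ have distinct gradients, so the convex sets
\[
V_{i}=\left\{ y:\ r_{i}\ell_{i}(y)\ge r_{j}\ell_{j}(y)\text{ for all }j\right\}
\]
partition $\R^{n}$ up to a null set. We may thus differentiate under the integral sign, and get
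\begin{equation}
0=\frac{\partial J_{t}}{\partial r_{i}}(r)=\int_{V_{i}}\ell_{i}\,e^{r_{i}\ell_{i}}d\gamma_{n}.\label{eq:critical}
\end{equation}
Define
\[
b_{i}(s)=e^{(r_{i}-t)s-t^{2}/2}\,\gamma^{(i)}\left\{ y\in\theta_{i}^{\perp}:\ y+(t+s)\theta_{i}\in V_{i}\right\} .
\]
By Pr\'ekopa's theorem $b_{i}$ is log-concave. By Fubini's theorem $\ell_{i}$ maps the measure $\one_{V_{i}}e^{r_{i}\ell_{i}}d\gamma_{n}$ to $b_{i}\,d\gamma_{1}$, which is centered by (\ref{eq:critical}). Lemma \ref{lem:jensen} now gives
\[
m(t)=\sum_{i}\int b_{i}\,d\gamma_{1}\le\sum_{i}b_{i}(0).
\]
Since all the $r_{j}$ are positive, a point with $\ell_{i}=0$ lies in $V_{i}$ if and only if $\ell_{j}\le0$ there for all $j$, that is, if and only if $h_{T}\le t$ there. Comparing with (\ref{eq:density}) we see that $\sum_{i}b_{i}(0)=\sqrt{2\pi}\rho(t)$.

This proves the claim for all $t>t_{1}=\inf\{t>t_{0}:\ m(t)<1\}$. Suppose that $t_{1}>t_{0}$, so $m=1$ on $(t_{0},t_{1}]$. By Ehrhard's inequality the function $z(t)=\Phi^{-1}(\PP(h_{T}(g)\le t))$ is concave and non-negative on $[t_{0},\infty)$. As $\Phi$ is concave and increasing on $[0,\infty)$, the function $\Phi(z(t))$ is concave on $[t_{0},\infty)$. Hence $\rho$ agrees almost everywhere on this ray with a non-increasing function. For almost every $t\in(t_{0},t_{1})$ it follows that
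\[
\sqrt{2\pi}\,\rho(t)\ge\lim_{s\to t_{1}^{+}}m(s)=1=J_{t}(0).\qedhere
\]
\end{proof}

The last ingredient is an identity, which explains the appearance of the dimension $k+1$. The density of $\chi_{m}$ is $p_{m}(s)=\kappa_{m}s^{m-1}e^{-s^{2}/2}$ for $s>0$, where $\kappa_{m}=2^{1-m/2}/\Gamma(m/2)$. By the duplication formula $\kappa_{k}\kappa_{k+1}\Gamma(k)=\sqrt{2/\pi}$, so for $s>0$
\begin{equation}
\EE\,e^{(s-\chi_{k})^{2}/2}=\kappa_{k}e^{s^{2}/2}\int_{0}^{\infty}u^{k-1}e^{-su}du=\frac{\kappa_{k}\Gamma(k)e^{s^{2}/2}}{s^{k}}=\frac{\sqrt{2/\pi}}{p_{k+1}(s)}.\label{eq:identity}
\end{equation}

\begin{reptheorem}{thm:escape}
For every closed nonempty $T\subseteq S^{n-1}$ and every $t\in\R$,
\[
\PP\left(E\cap T\ne\emptyset\right)\cdot\PP\left(\chi_{k+1}>t\right)\le2\,\PP\left(h_{T}(g)>t\right).
\]
The constant $2$ is best possible for all $k$ and $n$.
\end{reptheorem}

\begin{proof}
Assume first that $T$ is finite. Fix $\delta>0$ and let $P=\PP(\min_{i}|A\theta_{i}|\le\delta)$. Take $t>t_{0}$ and $r$ as in Proposition \ref{prop:chernoff}, and apply Lemma \ref{lem:gordon} with $x_{i}=r_{i}\theta_{i}$ and $c_{i}=r_{i}\delta-r_{i}^{2}/2$.

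If $|A\theta_{i}|\le\delta$ for some $i$, then the maximum on the left hand side is at least $\xi r_{i}-r_{i}^{2}/2$. Since $\xi$ is independent of $A$ and $\EE e^{\xi r_{i}-r_{i}^{2}/2}=1$, the left hand side is at least $P$. On the right hand side we have
\begin{align*}
c_{i}+\ip{g}{x_{i}}-|g'||x_{i}| & =r_{i}\left(\ip{g}{\theta_{i}}-t\right)+r_{i}\left(t+\delta-|g'|\right)-\frac{r_{i}^{2}}{2}\\
 & \le r_{i}\left(\ip{g}{\theta_{i}}-t\right)+\frac{\left(t+\delta-|g'|\right)^{2}}{2}.
\end{align*}
By independence and (\ref{eq:identity}),
\[
P\le J_{t}(r)\cdot\frac{\sqrt{2/\pi}}{p_{k+1}(t+\delta)}\le\frac{2\rho(t)}{p_{k+1}(t+\delta)}.
\]
So $P\cdot p_{k+1}(t+\delta)\le2\rho(t)$ for almost every $t>t_{0}$. Integrating, we get for all $t\ge t_{0}$ that
\begin{equation}
\PP\Big(\min_{\theta\in T}|A\theta|\le\delta\Big)\cdot\PP\left(\chi_{k+1}>t+\delta\right)\le2\,\PP\left(h_{T}(g)>t\right).\label{eq:finite}
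\end{equation}
For $t<t_{0}$ this is trivial, as the right hand side is at least $1$.

For a general $T$ choose finite sets $T_{1}\subseteq T_{2}\subseteq\cdots\subseteq T$ whose union is dense in $T$. If $\ker A$ meets $T$, then $\min_{\theta\in T_{m}}|A\theta|\le\delta$ for all large $m$. Apply (\ref{eq:finite}) to $T_{m}$, use $h_{T_{m}}\le h_{T}$, and let $m\to\infty$ and then $\delta\to0$.

To see that the constant is sharp, let $T$ be a closed half of the unit sphere of a $(k+1)$-dimensional subspace. Then $T$ meets every $E$, and
\[
\PP(h_{T}(g)>t)=\tfrac{1}{2}\PP(\chi_{k+1}>t)+\tfrac{1}{2}\PP(\chi_{k}>t).
\]
As $t\to\infty$ the second term is negligible compared to the first.
\end{proof}

\section{The radial envelope of a random section\label{sec:envelope}}

We will apply Theorem \ref{thm:escape} to the level sets of $h_{f}$, in the following form.

\begin{lem}\label{lem:convex}
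Let $K\subseteq\R^{n}$ be closed and convex, with $\gamma_{n}(K)\ge\Phi(z)$ for some $z\in\R$. Let $s\in\R$ and $\sigma\ge0$. Outside an event of probability at most
\[
\frac{2\,\bPhi(z+\sigma)}{\PP(\chi_{k+1}>s+\sigma)}
\]
we have $h_{K}(x)\ge s|x|$ for all $x\in E$.
\end{lem}

\begin{proof}
The set $T=\{\theta\in S^{n-1}:\ h_{K}(\theta)\le s\}$ is closed, and the conclusion holds whenever $E$ misses $T$. We may assume that $T\ne\emptyset$. On $K+\sigma D$ we have $h_{T}\le s+\sigma$, so by the isoperimetric inequality $\PP(h_{T}(g)>s+\sigma)\le\bPhi(z+\sigma)$. Now use Theorem \ref{thm:escape} with $t=s+\sigma$.
\end{proof}

Assume that $w(f)<\infty$. Then the convex set $\{h_{f}<\infty\}$ has full measure, so $h_{f}$ is finite and continuous on $\R^{n}$. For $z\in\R$ define
\[
q(z)=\min\left\{ s:\ \PP(h_{f}(g)\le s)\ge\Phi(z)\right\} ,\qquad K_{z}=\left\{ h_{f}\le q(z)\right\} .
\]
The function $q$ is non-decreasing, $q(\xi)$ has the same distribution as $h_{f}(g)$, and $K_{z}$ is a closed convex set with $\gamma_{n}(K_{z})\ge\Phi(z)$. For $0<\alpha<1$ we have $h_{f}\le(1-\alpha)q(z)+\alpha q(z')$ on $(1-\alpha)K_{z}+\alpha K_{z'}$, so Ehrhard's inequality shows that $q$ is convex. In particular
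\begin{equation}
q(0)\le\EE q(\xi)=w(f),\label{eq:median}
\end{equation}
an observation of Kwapie\'n \cite{Kwa}. Finally, $\phi(x)\ge\ip{x}{y}-h_{f}(y)$ for all $x$ and $y$, and taking the supremum over $y\in K_{z}$ gives
\begin{equation}
\phi(x)\ge h_{K_{z}}(x)-q(z).\label{eq:level}
\end{equation}

\begin{reptheorem}{thm:main}
Let $f$ be a log-concave function on $\R^{n}$ and let $\tau\ge1$. With probability at least $1-3e^{-(\tau-1)^{2}/2}$ a random subspace $E$ satisfies
\[
w\left(e^{-\tau|\cdot|}f_{E}\right)\le w(f).
\]
\end{reptheorem}

\begin{proof}
We may assume that $w(f)<\infty$. We may also assume that $a=\tau-1\ge\log3$, since otherwise $3e^{-a^{2}/2}>1$. Define the increasing function $v$ by $\PP(\chi_{k+1}\le v(z))=\Phi(z)$, so that $v(\xi)$ is distributed like $\chi_{k+1}$.

For each integer $j\ge0$ apply Lemma \ref{lem:convex} to $K_{j-1}$, with $s=v(j)-\tau$ and $\sigma=\tau$. By (\ref{eq:mills}), the union of the exceptional events has probability at most
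\[
\sum_{j\ge0}\frac{2\,\bPhi(j+a)}{\bPhi(j)}\le2\sum_{j\ge0}e^{-ja-a^{2}/2}=\frac{2e^{-a^{2}/2}}{1-e^{-a}}\le3e^{-a^{2}/2}.
\]
Fix $E$ outside this union. The support function of $e^{-\tau|\cdot|}f_{E}$ at $u\in\R^{k+1}$ equals $H(|u|)$, where
\begin{equation}
H(s)=\sup_{x\in E}\left((s-\tau)|x|-\phi(x)\right)\label{eq:H}
\end{equation}
is non-decreasing in $s$. By (\ref{eq:level}) and the choice of $E$, we have $H(v(j))\le q(j-1)$ for every $j\ge0$. Hence $H(v(z))\le q(-1)$ for $z\le0$, while for $z>0$
\[
H(v(z))\le H(v(\lceil z\rceil))\le q(\lceil z\rceil-1)\le q(z).
\]
By Jensen's inequality $\EE\left[q(\xi)\mid\xi\le0\right]\ge q(-\sqrt{2/\pi})\ge q(-1)$. Therefore
\[
w\left(e^{-\tau|\cdot|}f_{E}\right)=\EE H(v(\xi))\le\tfrac{1}{2}q(-1)+\EE\left[q(\xi)\one_{\xi>0}\right]\le\EE q(\xi)=w(f).\qedhere
\]
\end{proof}

\begin{rem*}
The inequality may fail for every $E$ if $\tau=0$. Indeed, if $f$ is the indicator of half of a $(k+1)$-dimensional unit ball, then $w(f)=\frac{1}{2}(\EE\chi_{k}+\EE\chi_{k+1})$, while $w(f_{E})=\EE\chi_{k+1}$ for every $E$. For random subspaces we will see below that the order of $\tau$ in the theorem is correct. If one only asks for a single good subspace, we do not know whether $\tau$ can tend to $0$ as $k\to\infty$.
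\end{rem*}

\section{Low-$\ms$ estimate\label{sec:low}}

The extremal examples for the pointwise bounds all live on a fixed subspace $F$ of dimension $k+1$. Let $D_{F}$ be its unit ball and $P_{F}$ the orthogonal projection onto it. For $r>0$ and $s\in\R$ define
\[
f_{r,s}(x)=\begin{cases}
e^{-s|x|/r}\,\one_{rD_{F}}(x) & s\ge0\\
e^{-s}\,\one_{rD_{F}}(x) & s<0.
\end{cases}
\]
This function is log-concave, $f_{r,s}(0)\ge1$, and its support function at $y$ is $(r|P_{F}y|-s)_{+}$. Hence
\begin{equation}
w(f_{r,s})=\EE(r\chi_{k+1}-s)_{+}.\label{eq:example}
\end{equation}
Every subspace of codimension at most $k$ contains a point $x\in F$ with $|x|=r$, and at this point $f_{r,s}(x)=e^{-s}$.

\begin{proof}[Proof of Theorem \ref{thm:low}]
For (i), note that the logarithmic derivative of the function $p_{k+1}(u)e^{(u-\sqrt{k})^{2}}$ on $(0,\infty)$ is $(u-\sqrt{k})^{2}/u\ge0$. So the ratio of the density of $\chi_{k+1}$ to the density of $\sqrt{k}+\xi/\sqrt{2}$ is non-decreasing on $\R$, which implies
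\[
\PP\left(\chi_{k+1}>\sqrt{k}+\tau\right)\ge\bPhi(\sqrt{2}\tau).
\]
Apply Lemma \ref{lem:convex} to $K_{0}$ with $s=\sqrt{k}-\tau$ and $\sigma=2\tau$. By (\ref{eq:mills}) the exceptional event has probability at most
\[
\frac{2\,\bPhi(2\tau)}{\bPhi(\sqrt{2}\tau)}\le2e^{-\tau^{2}}.
\]
Outside of it, (\ref{eq:level}) and (\ref{eq:median}) give $\phi(x)\ge(\sqrt{k}-\tau)|x|-w$ for all $x\in E$. Since $2/e<1$, such a subspace exists for $\tau=1$. The function $f_{1,0}$ has $w=\EE\chi_{k+1}<\sqrt{k+1}$ and equals $1$ at some unit vector of every $E$, so the slope $\sqrt{k+1}$ is impossible.

For (ii), let $E$ satisfy the conclusion of Theorem \ref{thm:main} and let $H$ be as in (\ref{eq:H}). Since $\phi(0)\le0$ we have $H\ge0$. Thus for every $x\in E\setminus\{0\}$ with $f(x)>0$,
\[
\EE\left(|x|\chi_{k+1}-\tau|x|-\phi(x)\right)_{+}\le\EE H(\chi_{k+1})\le w.
\]
The function $s\mapsto\EE(|x|\chi_{k+1}-s)_{+}$ is strictly decreasing, so $\tau|x|+\phi(x)\ge\Psi_{w}(|x|)$. For the converse take $f_{r,s}$ with $s=\Psi_{w}(r)$ and use (\ref{eq:example}).
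\end{proof}

\begin{rem*}
The exponent $\tau^{2}$ in (i) is optimal. Fix $k$ and $0<b<t$, and let $f$ be the indicator of the ball $e_{1}+\frac{b}{\sqrt{n}}D$, so that $w(f)\le b$. The probability that $E$ meets this ball tends to $\PP(\chi_{k}\le b)$ as $n\to\infty$. When it does, and $n$ is large, the bound $f(x)\le e^{w(f)-t|x|}$ fails at the common points. For $t=\sqrt{k}-\tau$ and $b$ close to $t$, the probability of failure thus comes close to $\PP(\chi_{k}<\sqrt{k}-\tau)$ or exceeds it, and this number tends to $\bPhi(\sqrt{2}\tau)$ as $k\to\infty$.

By (\ref{eq:H}), the conclusion of Theorem \ref{thm:main} implies the same pointwise bound with $t=\EE\chi_{k+1}-\tau$. So in that theorem too, a small failure probability $\eta$ requires $\tau$ to be of order $\sqrt{\log(1/\eta)}$.
\end{rem*}

It remains to translate the estimate into a comparison with a Gaussian.

\begin{proof}[Proof of Corollary \ref{cor:rotem}]
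Let $\widetilde{f}=f\star G$. This is a log-concave function with $\widetilde{f}\ge f$, and since $h_{\widetilde{f}}=h_{f}+h_{G}$ we have $w(\widetilde{f})=w(f)+\frac{n}{2}\le n$. Put $k=\lfloor(1-\lambda)n\rfloor$. We claim that there are a subspace $E$ of codimension at most $k$ and a number $t>0$ with $n/t^{2}\le8\pi/(1-\lambda)$, such that for all $\beta>0$
\begin{equation}
x\in E,\ \ \widetilde{f}(x)=e^{-\beta n}\quad\Longrightarrow\quad t|x|\le(1+\beta)n.\label{eq:claim}
\end{equation}
If $k\ge4$ we use Theorem \ref{thm:low} (i) with $t=\sqrt{k}-1$, and note that $t^{2}\ge k/4\ge(1-\lambda)n/5$. If $k\le3$, then $(1-\lambda)n<4$, and we take $E=\R^{n}$ and $t=1/\sqrt{2\pi}$. Indeed, $h_{\widetilde{f}}\ge0$ because $\widetilde{f}(0)\ge1$, so $h_{\widetilde{f}}(y)\ge\ip{x}{y}_{+}-\beta n$ for all $y$, and integration gives $n\ge t|x|-\beta n$.

Now (\ref{eq:claim}) says that $f(x)\le e^{-\beta n}\le(a\cdot G)(x)$ as soon as $a\ge\frac{(1+\beta)^{2}}{2\beta}\cdot\frac{n}{t^{2}}$. For $\epsilon\le\beta\le M$ we have $\frac{(1+\beta)^{2}}{2\beta}\le2\max(\frac{1}{\epsilon},M)$, and the estimate follows.

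For optimality, fix $\lambda$ and $\beta>0$ and let $n\to\infty$. Take $f=f_{r,s}$, where $s=\beta n$ and $r$ is chosen so that $w(f)=n/2$. Then $f(0)=1$ and $\ms(f)=1$. Since $\chi_{k+1}/\sqrt{k}\to1$ in $L^{1}$, formula (\ref{eq:example}) gives $r=(1+o(1))(\frac{1}{2}+\beta)n/\sqrt{k}$. Every subspace of dimension at least $\lambda n$ contains a point $x$ with $|x|=r$ and $f(x)=e^{-\beta n}$, and $f(x)\le(a\cdot G)(x)$ forces
\begin{equation}
a\ge\frac{r^{2}}{2\beta n}=(1+o(1))\frac{(1+2\beta)^{2}}{8\beta(1-\lambda)}.\label{eq:sharp}
\end{equation}
We must check that $x$ lies in the window. For all $y$ we have $\phi(y)\ge s-\frac{s}{r}|x-y|$, so
\[
s\ge-\log(f\star G)(x)\ge s-\frac{s^{2}}{2r^{2}}.
\]
Here $\frac{s^{2}}{2r^{2}}\le(1+o(1))\frac{s}{4}$, because $(1+2\beta)^{2}\ge8\beta$. So for large $n$ we have $e^{-\beta n/2}\ge(f\star G)(x)\ge e^{-\beta n}$. If $M\ge2\epsilon$ we may therefore use both $\beta=2\epsilon$ and $\beta=M$ in (\ref{eq:sharp}), and no constant smaller than $\frac{1}{16(1-\lambda)}\max(\frac{1}{\epsilon},M)$ works for all $n$.
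\end{proof}

\begin{rem*}
If the level is measured by $f$ itself, even the numerical constant is determined. Let $\ms(f)\le1$, and apply Theorem \ref{thm:low} (i) to $f$ with $k=\lfloor(1-\lambda)n\rfloor\ge2$. On the resulting subspace, every point with $f(x)=e^{-\beta n}$, $\beta>0$, satisfies $f(x)\le(a\cdot G)(x)$ for
\[
a=\frac{(1+2\beta)^{2}}{8\beta}\cdot\frac{n}{(\sqrt{k}-1)^{2}}.
\]
As $n\to\infty$ this matches the lower bound (\ref{eq:sharp}).
\end{rem*}

\end{document}
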